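\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\m{\mathfrak m}
\def\sg{\sigma}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\Om{\Omega}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}

\begin{document}

\title[$q$-difference equations with algebraic coefficients]
{The Grothendieck--Katz conjecture for $q$-difference equations with algebraic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
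We prove that a linear $q$-difference system whose coefficients are algebraic functions, in characteristic zero, has a basis of algebraic solutions if and only if almost all its curvatures are trivial. More generally, the curvatures generate its intrinsic Galois group. These statements were known for rational coefficients. It follows that a linear differential equation on a curve has a basis of algebraic solutions exactly when it admits an algebraic $q$-deformation with zero curvature.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's conjecture predicts that a linear differential equation has a basis of algebraic solutions as soon as almost all its $p$-curvatures vanish. It is open; see \cite{BCR} for a survey and \cite{EG} for recent progress. Its $q$-analogue for equations with rational coefficients was proved by Di Vizio over number fields \cite{DV}, and by Di Vizio and Hardouin for arbitrary $q$ \cite{DVH}.

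That analogue lacks two features of the differential problem. First, it has no finite monodromy: the solutions it detects are rational functions. Second, convergent solutions extend meromorphically to the whole line at any place where $|q|\neq1$. The introduction of \cite{DV} singles out this uniformization as the reason why the $q$-analogue can be proved while the differential conjecture resists.

Both features of the differential problem reappear when the coefficients are algebraic. Let $C$ be an algebraically closed field of characteristic zero, let $q\in C^*$ not be a root of unity, and let $\Om$ be the algebraic closure of $C(x)$ in the field of Puiseux series. We consider systems
\begin{equation}\tag{$\mathcal S$}\label{S}
Y(qx)=A(x)Y(x),\qquad A\in\GL_\nu(\Om).
\end{equation}
Every invertible matrix of algebraic functions solves such a system, so every finite monodromy group occurs. Uniformization also fails. For instance, for a complex number $|q|>1$, the equation $y(qx)=y(x)+\sqrt{1-x}-1$ has the solution
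\[
\sum_{n\geq1}\Big(\sqrt{1-q^{-n}x}-1\Big),
\]
which has $2^n$ determinations over the open disc of radius $|q|^{n+1}$.

Put $A_n(x)=A(q^{n-1}x)\cdots A(qx)A(x)$ and let $\Phi_n$ be the $n$-th cyclotomic polynomial. The \emph{curvatures} of \eqref{S} are the reductions of the matrices $A_n$ modulo $\Phi_n(q)$. The system has \emph{zero curvature} if almost all of them are the identity; Definition \ref{def:zero} makes this precise. Our main result is the following (see Theorem \ref{thm:main}).

\begin{thmintro}\label{intro:1}
The system \eqref{S} has a solution matrix in $\GL_\nu(\Om)$ if and only if it has zero curvature.
\end{thmintro}

For $q$ transcendental and $A\in\GL_\nu(\Q(q)[[x]])$, the hypothesis says that $A_n=1$ at the primitive $n$-th roots of unity, for almost all $n$. For $q\in\Q$ and $A\in\GL_\nu(\Q[[x]])$, it says that $A_{\kappa_p}\equiv1$ modulo $p^{\ell_p}$ for almost all primes $p$. Here $\kappa_p$ is the order of $q$ modulo $p$ and $\ell_p$ is the $p$-adic valuation of $q^{\kappa_p}-1$. These are the conditions of \cite{DVH}.

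\begin{center}
\medskip{\large\bfseries Description of the main results}\medskip
\end{center}

\subsection*{Grothendieck conjecture for algebraic coefficients}
Part \ref{part:prelim} contains the definitions and constructs a formal solution $Y$. Theorem \ref{intro:1} is proved in Part \ref{part:main}. We show that zero curvature removes the infinite branching, and only then apply the theorem of \cite{DVH}.

Let $g$ be an inertia element of the Galois group of $\Om/C(x)$. It changes only finitely many factors of the doubly infinite product $\cdots A(qx)A(x)A(q^{-1}x)\cdots$. The resulting discrepancy, read in the frame $Y$, is a matrix that we call the holonomy of $g$. Modulo a prime, the product closes up into the identity $A_\kappa=1$. Since the coefficients are algebraic, this identity has many Galois conjugates. Reading them modulo a fixed power of $x$ and letting the prime vary, we obtain relations between holonomies in characteristic zero (Proposition \ref{prop:relations}).

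These relations do not say that the holonomy is trivial, because distinct $q$-orbits of branch points may merge modulo every prime. For a commutative Galois group, we separate the orbits by Kummer theory and Fourier inversion. For a simple Galois group, the relations would produce non-trivial representations of $\SL_2$ whose pointwise product is the identity. This is impossible by the positivity of the Dynkin index.

The notion of holonomy is borrowed from Liv\v{s}ic's theory of cocycles \cite{Liv}, in the non-abelian form of Parry and Schmidt \cite{Par,Sch}. The link between algebraic extensions of difference fields and symbolic dynamics is developed in \cite{TW}. We use no result from these papers.

\subsection*{Intrinsic Galois groups}
Part \ref{part:galois} proves the corresponding form of Katz's conjecture (see Theorem \ref{thm:katz}). The deduction follows the method of \cite{Katz}, as adapted in \cite{DV,DVH}.

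\begin{thmintro}
The intrinsic Galois group of a $q$-difference module over $\Om$ is the smallest algebraic group that contains almost all its curvatures.
\end{thmintro}

\subsection*{Comparison with the differential conjecture}
Di Vizio and Hardouin proposed to approach Grothendieck's conjecture by deforming a differential equation into a $q$-difference equation \cite[Introduction]{DVH12}. A deformation with rational coefficients and zero curvature exists only when the solutions are rational. Part \ref{part:diff} shows that algebraic deformations give an exact criterion (see Theorem \ref{thm:confl}).

\begin{thmintro}
A linear differential equation on an algebraic curve in characteristic zero has a basis of algebraic solutions if and only if it admits an algebraic $q$-deformation with zero curvature.
\end{thmintro}

Grothendieck's conjecture is therefore equivalent to the existence of such a deformation whenever almost all $p$-curvatures vanish. We do not prove this existence statement.

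\part{$q$-difference equations with algebraic coefficients}\label{part:prelim}

\section{Generalities}

\subsection{Basic definitions}
We keep $C$ and $q$ as above and fix a compatible system of roots $q^{1/e}$. The algebraically closed field $\cF=\bigcup_eC((x^{1/e}))$ carries the automorphism $\sg$ given by $\sg(x^a)=q^ax^a$. Its fixed field is $C$, and it preserves $\Om$. For $A\in\GL_\nu(\Om)$ we write $A_n=\sg^{n-1}(A)\cdots\sg(A)A$.

By a \emph{coefficient ring} we mean a finitely generated subring of $C$. By Eisenstein's theorem, every element of $\Om\cap C((x^{1/e}))$ lies in $R((x^{1/e}))$ for some coefficient ring $R$. Congruences between series are understood coefficientwise.

\begin{defn}\label{def:zero}
A matrix $A\in\GL_\nu(\Om)$ has \emph{zero curvature} if there are an integer $e\geq1$ and a coefficient ring $R\ni q^{\pm1/e}$ such that $A\in\GL_\nu(R((x^{1/e})))$ and
\[
A_n\equiv1\pmod{\Phi_n(q^{1/e})}\qquad\text{for all but finitely many }n.
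\]
\end{defn}

\begin{lemma}\label{lem:stable}
Let $A$ have zero curvature.
\begin{enumerate}
\item In Definition \ref{def:zero} one may enlarge $R$ and replace $e$ by a multiple.
\item For $Z\in\GL_\nu(\Om)$, the matrix $\sg(Z)^{-1}AZ$ has zero curvature.
\item Let $G\subset\GL_\nu$ be an algebraic group and $\rho$ a representation of $G$, both defined over $C$. If $A\in G(\Om)$, then $\rho(A)$ has zero curvature.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m=n/\gcd(n,d)$. Then $\Phi_n(T)$ divides $\Phi_m(T^d)$ in $\Z[T]$, and $A_n$ is a product of matrices $\sg^{mi}(A_m)$. So $e$ may be replaced by $de$.

(2) The $n$-th iterate is $\sg^n(Z)^{-1}A_nZ$. For $e$ and $R$ large enough, $\sg^n(Z)\equiv Z$ modulo $\Phi_n(q^{1/e})$.

(3) We have $\rho(A)_n=\rho(A_n)$. The entries of $\rho$ are polynomials in the matrix entries and $\det^{-1}$, and we may take their coefficients in $R$.
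\end{proof}

Replacing $(x,q)$ by $(x^{1/e},q^{1/e})$ changes none of $\cF$, $\Om$ and $\sg$, and reduces us to $e=1$. For a maximal ideal $\m$ of $R$, let $\kappa_\m$ be the order of $q$ in the finite field $R/\m$. Then $\Phi_{\kappa_\m}(q)\in\m$. After inverting finitely many $\Phi_n(q)$ in $R$, we therefore have
\begin{equation}\label{eq:modm}
A_{\kappa_\m}\equiv1\pmod\m\qquad\text{for every maximal ideal $\m$ of $R$.}
\end{equation}

We use the theorem for rational coefficients in the following form.

\begin{thm}[{\cite[Theorem 7.1.1]{DV}, \cite[Theorem 5.1]{DVH}}]\label{thm:rational}
If $D\in\GL_m(C(x))$ has zero curvature with $e=1$, then $\sg(Y)=DY$ has a solution in $\GL_m(C(x))$.
\end{thm}

The hypothesis in \cite{DVH} is a congruence $D_{\kappa_v}\equiv1$ modulo $\phi_v$ for almost all places $v$. These are the finite places of a number field if $q$ is algebraic, and the cyclotomic places if $q$ is transcendental. Our hypothesis implies it. Indeed, if $P\in R[x]$ is a common denominator of the entries of $D$, then $\Phi_n(q)$ divides the polynomial matrix $(D_n-1)\prod_{i=0}^{n-1}P(q^ix)$ for almost all $n$. Moreover $\phi_v$ divides $\Phi_{\kappa_v}(q)$ for almost all $v$, and each value of $\kappa_v$ is taken finitely many times.

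\subsection{Reduction to the Galois group}
We need two standard facts of Picard--Vessiot theory (compare \cite[Chapter 1]{vdPS}).

\begin{lemma}\label{lem:const}
Let $X$ be an affine variety over $C$. A Zariski closed subset $Z\subset X(\cF)$ with $\sg(Z)=Z$ is defined over $C$.
\end{lemma}

\begin{proof}
The ideal of $Z$ is a $\sg$-stable subspace of $\cF\otimes_CC[X]$. Fix a $C$-basis of $C[X]$. The ideal is spanned by its non-zero elements $f$ of minimal support, normalized to have one coefficient equal to $1$. For such an $f$, the element $\sg(f)-f$ has smaller support, so it is zero.
\end{proof}

A point of an irreducible $C$-variety $G$, with coordinates in $\cF$, is called \emph{generic} if it lies in no proper closed subset of $G$ defined over $\Om$.

\begin{lemma}\label{lem:reduction}
Let $A\in\GL_\nu(\Om)$ and $Y\in\GL_\nu(\cF)$ satisfy $\sg(Y)=AY$. There are a connected algebraic group $G\subset\GL_\nu$ over $C$ and a matrix $Z\in\GL_\nu(\Om)$ such that $Z^{-1}Y$ is a generic point of $G$. In particular, $\sg(Z)^{-1}AZ\in G(\Om)$.
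\end{lemma}

\begin{proof}
Let $T\subset\GL_\nu(\cF)$ be the smallest closed set defined over $\Om$ that contains $Y$. It is irreducible, and $\sg(T)=AT$. By Lemma \ref{lem:const}, $Y^{-1}T=G(\cF)$ for an irreducible $C$-variety $G$ containing $1$. The condition $ZG\subset T$ on $Z$ is closed and defined over $\Om$. It holds for $Z=Y$, hence for all $Z\in T$. So $G$ is a closed submonoid of $\GL_\nu$, and therefore a group. Any $\Om$-point $Z$ of $T$ has the required property.
\end{proof}

\section{Formal solutions}

\subsection{Characters modulo primes}
The next lemma is a consequence of classical Kummer theory.

\begin{lemma}\label{lem:kummer}
Let $R$ be a coefficient ring, $\Gamma\subset R^*$ a finitely generated group, and $\chi:\Gamma\to\C^*$ a character of finite order. The maximal ideals $\m$ such that $\chi$ factors through the image of $\Gamma$ in $(R/\m)^*$ are Zariski dense in $\operatorname{Spec}R$.
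\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $R$. Fix compatible primitive roots of unity $\zeta_M\in C$. Write $\Gamma=\langle\zeta_w\rangle\times\Gamma_0$, where $\Gamma_0$ is free with basis $a_1,\dots,a_d$, and fix compatible roots $a_i^{1/M}$. An element $\tau$ of the absolute Galois group of $K$ determines $(b,\varepsilon)\in\widehat\Z^d\rtimes\widehat\Z^*$ by
\[
\tau(a_i^{1/M})=\zeta_M^{b_i}a_i^{1/M},\qquad\tau(\zeta_M)=\zeta_M^\varepsilon.
\]

We first recall why these pairs form an open subgroup. The image of $\varepsilon$ is open because $K$ is finitely generated. Suppose that $a\in\Gamma_0$ is an $M$-th power in $K(\mu_\infty)$. By Schinzel's theorem on abelian binomials \cite[Theorem 2]{Schinzel}, we have $a^{w'}=\beta^M$ with $\beta\in K$, where $w'$ is the number of roots of unity in $K$. The element $\beta$ is a unit of the normalization of $R$, and these units form a finitely generated group \cite[Chapter 2, \S7]{Lang}. Hence $a^{c}\in\Gamma_0^M$ for some $c\geq1$ independent of $a$ and $M$. By Kummer duality, $b(\ker\varepsilon)\supset c\widehat\Z^d$. This proves openness. After replacing $c$ by a multiple, every pair congruent to $(0,1)$ modulo $c$ occurs.

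Let $m$ be the order of $\chi$ and put $M=cmw$. Write $\chi(a_j)=e^{2\pi i\beta_j/M}$ and $\chi(\zeta_w)=e^{2\pi i\beta_0/w}$. Then $c$ divides $\beta_1,\dots,\beta_d$. So there is a $\tau$ with
\[
b_j\equiv\beta_j\pmod M,\qquad\varepsilon\equiv1+M\beta_0\pmod{Mw}.
\]
By Chebotarev's theorem for schemes of finite type over $\Z$ \cite[Chapter 9]{Serre}, the restriction of $\tau$ to $K(\zeta_{Mw},a_1^{1/M},\dots,a_d^{1/M})$ is a Frobenius element above $\m$ for a Zariski dense set of $\m\not\ni M$. Put $N=|R/\m|$. At the corresponding prime above $\m$ we have
\[
a_j^{(N-1)/M}\equiv\zeta_M^{\beta_j},\qquad\zeta_w^{(N-1)/M}=\zeta_w^{\beta_0}.
\]
Thus $\chi$ is identified with the map $\ga\mapsto\ga^{(N-1)/M}\bmod\m$.
\end{proof}

\subsection{Regularity and triviality of the exponents}
The following argument is that of \cite[\S6]{DV}, which is local at $0$.

\begin{prop}\label{prop:formal}
If $A$ has zero curvature, then $\sg(Y)=AY$ has a solution in $\GL_\nu(\cF)$.
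\end{prop}

\begin{proof}
We use the formal classification of $q$-difference systems \cite{Praag,vdPS}. After extracting a root of $x$, it gives $Z\in\GL_\nu(C((x)))$ such that
\[
\sg(Z)^{-1}AZ=\operatorname{diag}(x^{\mu_1}J_1,\dots,x^{\mu_s}J_s),
\]
where $\mu_1<\dots<\mu_s$ are integers and the $J_i$ are invertible constant matrices in Jordan form. Choose a Laurent polynomial matrix $Z'$ with $Z^{-1}Z'\equiv1$ modulo $x$. Then $A'=\sg(Z')^{-1}AZ'$ has zero curvature, and
\[
A'=x^{\mu_1}(J+O(x)),\qquad J=\operatorname{diag}(J_1,0,\dots,0).
\]
Take $R$ such that \eqref{eq:modm} holds for $A'$ and the eigenvalues of $J_1$ are units of $R$. For $\kappa=\kappa_\m$ we get
\[
q^{\mu_1\kappa(\kappa-1)/2}x^{\mu_1\kappa}\big(J^\kappa+O(x)\big)\equiv1\pmod\m.
\]
Since $J^\kappa\not\equiv0$, this forces $\mu_1=0$ and $J^\kappa\equiv1$, hence $s=1$. As $\kappa$ is prime to the characteristic of $R/\m$, the matrix $J$ is diagonal. Each eigenvalue $\alpha$ of $J$ is a power of $q$ modulo every $\m$. By Lemma \ref{lem:kummer}, every character of finite order of $\langle q,\alpha\rangle/q^\Z$ is trivial, so $\alpha\in q^\Z$. Thus $J=\operatorname{diag}(q^{n_i})$, and $Y=Z\operatorname{diag}(x^{n_i})$ is a solution.
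\end{proof}

\part{Algebraicity of the solutions}\label{part:main}

\section{Holonomy of inertia}\label{sec:hol}

\subsection{Definition and first properties}
Let $\Om_0\subset\Om$ be the maximal extension of $C(x)$ that is unramified above $0$ and $\infty$. It is Galois over $C(x)$ and contained in $C((x))$. It is stable under $f(x)\mapsto f(\ga x)$ for every $\ga\in C^*$.

Let $\cI$ be the abstract subgroup of $\operatorname{Gal}(\Om_0/C(x))$ generated by all the inertia groups above the points of $C^*$. It is normalized by $\sg$. Since the projective line is simply connected, $\Om_0^\cI=C(x)$. We say that $g\in\cI$ is \emph{supported on} $S\subset C^*$ if it is a product of inertia elements above points of $S$. Every $g\in\cI$ is supported on a finite set.

Throughout this section we assume:
\begin{equation}\label{eq:H}
\begin{gathered}
A\in\GL_\nu(\Om_0)\text{ has zero curvature with }e=1,\\
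Y\in\GL_\nu(C((x))),\qquad\sg(Y)=AY.
\end{gathered}
\end{equation}
Fix a finite Galois extension $L\subset\Om_0$ of $C(x)$ containing the entries of $A$. Choose a primitive element $y$ of $L$ that is integral over $C[x]$, with minimal polynomial $P(x,T)$. Let $\Lambda\subset C^*$ be the set of non-zero roots of the discriminant of $P$. The image $L_\ga$ of $L$ under $f(x)\mapsto f(\ga x)$ is unramified outside $\ga^{-1}\Lambda$.

For $g\in\cI$ and $\ga\in C^*$ put
\[
u_\ga(g)=Y(\ga qx)^{-1}\,g\big(A(\ga x)\big)\,Y(\ga x).
\]
If $g$ is supported on $S$ and $\ga S\cap\Lambda=\emptyset$, then $g$ is trivial on $L_\ga$ and $u_\ga(g)=1$. So the following product has only finitely many factors different from $1$.

\begin{defn}
The \emph{holonomy} of $g$ along $\ga q^\Z$ is
\[
c_\ga(g)=\cdots u_{\ga q}(g)\,u_\ga(g)\,u_{\ga q^{-1}}(g)\cdots\ \in\GL_\nu(C((x))).
\]
\end{defn}

Put $P_n=\sg^{-1}(A)\cdots\sg^{-n}(A)$, so that $Y=P_n\sg^{-n}(Y)$. The product defining $c_1(g)$ telescopes, and for large $n$ we get
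\begin{equation}\label{eq:c1}
Y\,c_1(g)\,Y^{-1}=A_n^{-1}g(A_n)\cdot g(P_n)P_n^{-1}.
\end{equation}
In particular, the left-hand side has entries in $\Om_0$.

\begin{lemma}\label{lem:products}
Let $g\in\cI$ and $\ga\in C^*$, and put $g_n=\sg^ng\sg^{-n}$. There is an integer $\ell\geq1$ such that
\[
c_\ga(g_{n_k}\cdots g_{n_1})=\sg^{n_k}(c_\ga(g))\cdots\sg^{n_1}(c_\ga(g))
\]
whenever $n_{j+1}-n_j\geq\ell$ for all $j$.
\end{lemma}

\begin{proof}
Choose $h$ such that $g$ is trivial on $L_{\ga q^i}$ for $|i|>h$, and put $\ell=2h+1$. Then $g_n$ is trivial on $L_{\ga q^i}$ for $|i-n|>h$. So at most one of the $g_{n_j}$ acts non-trivially on each Galois extension $L_{\ga q^i}$. It remains to note that $u_{\ga q^i}(g_n)=\sg^n(u_{\ga q^{i-n}}(g))$.
\end{proof}

\subsection{Reduction modulo primes}
In this subsection $k$ denotes an algebraically closed field, and a bar denotes the image under a homomorphism from a coefficient ring to $k$. The separable closure $k(x)^{\rm sep}$ is taken inside an algebraic closure of $k((x))$.

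Choose a coefficient ring $R$ satisfying \eqref{eq:modm} and the following conditions:
\begin{itemize}
\item $R$ contains the coefficients of $P$ and of $y$, and $\Lambda\subset R^*$;
\item the leading coefficient of the discriminant of $P$ is a unit of $R$;
\item the entries of $A$ lie in $R[x,y,1/Q]$ for some $Q\in R[x]$ whose lowest coefficient is a unit.
\end{itemize}
For every homomorphism $R\to k$ and every $\ga\in k^*$, the entries of $\bar A(\ga x)$ then lie in the splitting field of the separable polynomial $\bar P(\ga x,T)$. Hence:
\begin{equation}\label{eq:unram}
\text{inertia elements above $s\in k^*$ fix $\bar A(\ga x)$, unless $\ga s\in\bar\Lambda$.}
\end{equation}

\begin{lemma}\label{lem:spread}
Let $g\in\cI$ be supported on a finite set $S$, and let $f_1,\dots,f_m\in\Om_0$. There is a coefficient ring $R'\supset R$, containing $S^{\pm1}$ and the coefficients of the $f_i$ and $g(f_i)$, with the following property. For every homomorphism $R'\to k$ there is $\bar g\in\operatorname{Gal}(k(x)^{\rm sep}/k(x))$, a product of inertia elements above points of $\bar S$, such that $\bar g(\bar f_i)=\overline{g(f_i)}$ for all $i$.
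\end{lemma}

\begin{proof}
Let $N\subset\Om_0$ be a finite Galois extension of $C(x)$ containing the $f_i$, and let $X\to\mathbb P^1$ be the corresponding cover. The inclusion $N\subset C((x))$ is the expansion at a point of $X$ above $0$. Each inertia factor of $g$ fixes a point of $X$ above $S$. The cover, its Galois group, these points and the $f_i$ are defined over a coefficient ring $R'$. After enlarging $R'$, all geometric fibres are smooth connected curves, and are Galois covers of $\mathbb P^1$ with the same group, \'etale above $0$.

On such a fibre, each factor of $g$ still fixes a point above $\bar S$, so it is an inertia element. It lifts to an inertia element of $k(x)^{\rm sep}$ above the same point. Let $\bar g$ be the product of these lifts.
\end{proof}

\subsection{Relations between holonomies}
Fix a finite set $S\subset C^*$. Let $\cI_S\subset\cI$ be the group of elements supported on $Sq^\Z$. It is normalized by $\sg$. Let $\Delta$ be a set of representatives of the finitely many classes modulo $q^\Z$ of the elements $\la/s$, with $\la\in\Lambda$ and $s\in S$. For $g\in\cI_S$ we have $c_\ga(g)=1$ unless $\ga\in\Delta q^\Z$. Let $\Gamma$ be the group generated by $q$, $\Lambda$ and $S$.

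\begin{prop}\label{prop:relations}
Let $\chi$ be a character of finite order of $\Gamma/q^\Z$. There is a partition of $\Delta$ into ordered blocks such that, for each block $(\de_1,\dots,\de_r)$:
\begin{enumerate}
\item $\chi(\de_1)=\dots=\chi(\de_r)$;
\item $c_{\de_r}(g)\cdots c_{\de_1}(g)=1$ for all $g\in\cI_S$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The blocks.} Enlarge $R$ so that $\Gamma\subset R^*$. A maximal ideal $\m$ partitions $\Delta$ according to the classes in $(R/\m)^*/\langle q\rangle$. We order each block so that
\[
\de_j\equiv\de_1q^{m_j}\pmod\m,\qquad0=m_1<m_2<\dots<m_r<\kappa_\m.
\]
There are only finitely many partitions into ordered blocks. So one of them occurs for a Zariski dense subset $\mathfrak M$ of the ideals given by Lemma \ref{lem:kummer}. This partition satisfies (1).

Fix a block and $g\in\cI_S$. Let $S'\subset Sq^\Z$ be a finite set supporting $g$. Choose $n$ such that every $\la/s$, with $\la\in\Lambda$ and $s\in S'$, has the form $\de q^l$ with $\de\in\Delta$ and $|l|\leq n$. Let
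\[
\Theta=\{\de_jq^l:\ 1\leq j\leq r,\ |l|\leq n\},
\]
ordered lexicographically by $(j,l)$. All ordered products below have increasing indices from right to left. The left-hand side of (2) is $\Pi=\prod_{\ga\in\Theta}u_\ga(g)$. Let $b\geq0$ be the sum of the orders of the poles at $0$ of these factors.

\smallskip
\emph{Step 2. Truncation.} Let $M>b$. Choose a Laurent polynomial matrix $Y'$ such that $E=Y^{-1}Y'\equiv1$ modulo $x^M$. Then
\begin{equation}\label{eq:trunc}
Y'(qx)^{-1}A(x)Y'(x)\equiv1\pmod{x^M}.
\end{equation}
For $\ga\in\Theta$ put
\[
u'_\ga=Y'(\ga qx)^{-1}g\big(A(\ga x)\big)Y'(\ga x)=E(\ga qx)^{-1}u_\ga(g)E(\ga x).
\]
The matrix $u'_\ga$ has the same pole order as $u_\ga(g)$, and $\Pi'=\prod_{\ga\in\Theta}u'_\ga$ is congruent to $\Pi$ modulo $x^{M-b}$. Since $M$ is arbitrary, it suffices to prove that $\Pi'\equiv1$ modulo $x^{M-b}$.

Suppose instead that an entry of $\Pi'-1$ has a non-zero coefficient $a$ in degree $<M-b$. Apply Lemma \ref{lem:spread} to $g$, $S'$ and the entries of the $A(\ga x)$, $\ga\in\Theta$. Enlarge the resulting ring $R'$ so that $Y'\in\GL_\nu(R'((x)))$, and so that $a$ and the differences of distinct elements of $\Theta$ are units. The image of $\operatorname{Spec}R'$ contains a non-empty open subset of $\operatorname{Spec}R$. So there is a homomorphism $R'\to k$ whose restriction to $R$ has a kernel $\m\in\mathfrak M$. Put $\kappa=\kappa_\m$, and let $\bar g$ be given by Lemma \ref{lem:spread}.

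\smallskip
\emph{Step 3. Conjugation of the curvature.} For $-n\leq i<\kappa-n$ put $\ga_i=\bar\de_1\bar q^{\,i}$ and
\[
v_i=\bar Y'(\ga_i\bar qx)^{-1}\,\bar g\big(\bar A(\ga_ix)\big)\,\bar Y'(\ga_ix).
\]
By \eqref{eq:modm}, $\prod_i\bar A(\ga_ix)=1$. Applying $\bar g$ and using $\bar q^{\,\kappa}=1$, we obtain
\begin{equation}\label{eq:loop}
\prod_iv_i=1.
\end{equation}

The elements of $\Theta$ have distinct images in $k$. So the intervals $[m_j-n,m_j+n]$ are disjoint modulo $\kappa$, and they lie in $[-n,\kappa-n-1]$ in increasing order. If $i=m_j+l$ with $|l|\leq n$, then $v_i$ is the reduction of $u'_{\de_jq^l}$.

Now let $i$ lie outside these intervals. We claim that $\ga_i\bar s\notin\bar\Lambda$ for all $s\in S'$. Otherwise $\ga_i=\bar\de\bar q^{\,l}$ with $\de\in\Delta$ and $|l|\leq n$. Then $\de$ belongs to our block, say $\de=\de_j$, and $i\equiv m_j+l$ modulo $\kappa$, which is excluded. By \eqref{eq:unram}, $\bar g$ therefore fixes $\bar A(\ga_ix)$. By \eqref{eq:trunc}, $v_i\equiv1$ modulo $x^M$.

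Deleting these factors from \eqref{eq:loop} gives $\bar\Pi'\equiv1$ modulo $x^{M-b}$. Hence $\bar a=0$, although $a$ is a unit of $R'$. This contradiction proves (2).
\end{proof}

\section{Statement and proof of the main result}

\begin{thm}\label{thm:main}
Let $A\in\GL_\nu(\Om)$. The system $\sg(Y)=AY$ has a solution in $\GL_\nu(\Om)$ if and only if $A$ has zero curvature.
\end{thm}

We need one fact about representations of $\SL_2$.

\begin{lemma}\label{lem:dynkin}
Let $\varphi_1,\dots,\varphi_r:\SL_2\to\GL_\nu$ be morphisms of algebraic groups over $C$ such that $\varphi_r(h)\cdots\varphi_1(h)=1$ for all $h$. Then every $\varphi_j$ is trivial.
\end{lemma}

\begin{proof}
The $\varphi_j$ are defined over a finitely generated field, so we may assume $C=\C$. Restricted to $\mathrm{SU}(2)=S^3$, they define classes in $\pi_3(\GL_\nu(\C))$. In a Lie group the pointwise product induces the addition of $\pi_3$, so these classes have sum zero. Integration of the closed form $\operatorname{tr}((h^{-1}dh)^3)$ is a homomorphism on $\pi_3$. Its value on $\varphi_j$ is a fixed non-zero constant times the Dynkin index $\frac12\operatorname{tr}(d\varphi_j(H)^2)$, where $H=\operatorname{diag}(1,-1)$. This index is half the sum of the squares of the weights of $\varphi_j$. Hence all the weights vanish.
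\end{proof}

If there is an algebraic solution matrix, then $A$ is a gauge transform of the identity, and it has zero curvature by Lemma \ref{lem:stable}. We now assume that $A$ has zero curvature and prove the converse in several steps.

\begin{proof}[Step 0. Reduction to three types of groups]
By Proposition \ref{prop:formal} and Lemmas \ref{lem:reduction} and \ref{lem:stable}, we may assume that $A\in G(\Om)$ for a connected group $G$, and that the system has a solution $Y$ which is a generic point of $G$. We must show that $G$ is trivial.

Suppose it is not. Then there is a surjection $\rho$ from $G$ onto $\mathbb G_a$, onto $\mathbb G_m$, or onto a simple adjoint group. We replace $(G,A,Y)$ by $(\rho(G),\rho(A),\rho(Y))$, with $\rho(G)$ embedded in some general linear group. The solution is still generic and the curvature is still zero.

Finally we extract a root of $x$. By Abhyankar's lemma, a sufficiently divisible order removes the ramification of the entries of $A$ above $0$ and $\infty$. So we may assume \eqref{eq:H} and use the notation of \S\ref{sec:hol}. Since $G$ is defined over $C$, all the holonomies lie in $G(\cF)$.
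\end{proof}

The goal of Steps 1 and 2 is to reach
\begin{equation}\label{eq:goal}
c_1(g)=1\qquad\text{for all }g\in\cI.
\end{equation}
Let $g\in\cI$ be supported on a finite set $S$. If $1\notin\Delta q^\Z$, then $c_1(g)=1$. Otherwise we choose the representatives so that $1\in\Delta$.

\begin{proof}[Step 1. The commutative case]
Let $G=\mathbb G_a$ or $\mathbb G_m$, and let $\eta:G(\cF)\to\Q$ be any group homomorphism. Proposition \ref{prop:relations} gives
\[
\sum_{\de\in\Delta}\chi(\de)\,\eta(c_\de(g))=0
\]
for every character $\chi$ of finite order of $\Gamma/q^\Z$. The elements of $\Delta$ remain distinct in some finite quotient of $\Gamma/q^\Z$. Fourier inversion on that quotient shows that $\eta(c_1(g))=0$. Since $\eta$ is arbitrary, $c_1(g)$ has finite order. For $G=\mathbb G_a$ this proves \eqref{eq:goal}.

For $G=\mathbb G_m$, the root of unity $c_1(g)$ equals $\prod_ig(\sg^iA)/\sg^iA$. Comparing lowest coefficients, we see that it lies in the field generated over $\Q$ by $q$ and the lowest coefficients of the conjugates of $A$. This field does not depend on $g$ and contains a finite number $w$ of roots of unity. Replacing $(A,Y)$ by $(A^w,Y^w)$ preserves the assumptions of Step 0 and gives \eqref{eq:goal}.
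\end{proof}

\begin{proof}[Step 2. The simple case]
Let $G$ be simple and adjoint. Apply Proposition \ref{prop:relations} with $\chi=1$, and let $(\de_1,\dots,\de_r)$ be the block containing $1$. Put
\[
z=(c_{\de_1}(g),\dots,c_{\de_r}(g))\in G^r(\cF).
\]
Choose $\ell$ as in Lemma \ref{lem:products} for all the $\de_j$. For $m\in\Z$, let $X_m$ be the set of products
\[
\sg^{n_k}(z)\cdots\sg^{n_1}(z),\qquad k\geq0,\quad n_1\geq m,\quad n_{j+1}-n_j\geq\ell.
\]
By Lemma \ref{lem:products}, every element of $X_m$ has the form $(c_{\de_j}(g'))_j$ with $g'\in\cI_S$.

We have $\sg(X_m)=X_{m+1}\subset X_m$. The decreasing chain of Zariski closures is eventually constant. Applying powers of $\sg$, we see that all the $X_m$ have the same closure $Z$, and that $\sg(Z)=Z$. If $t\in X_0$, then $X_mt\subset X_0$ for large $m$, so $Zt\subset Z$. Hence $ZZ\subset Z$, and $Z$ is an algebraic subgroup of $G^r$. It is defined over $C$ by Lemma \ref{lem:const}.

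By Proposition \ref{prop:relations}, the relation $z_r\cdots z_1=1$ holds on $X_0$, hence on $Z$. By Lemma \ref{lem:dynkin}, there is no non-trivial morphism $\SL_2\to Z$. By the Levi decomposition, the identity component of $Z$ is therefore solvable.

Let $H\subset G$ be the projection of $Z$ to the factor indexed by the element $1$ of the block. It is a proper closed subgroup, defined over $C$, and it contains $c_1(g)$. It is the closure of a set of holonomies $c_1(g')$. So \eqref{eq:c1} shows that $H'=YHY^{-1}$ is defined over $\Om$.

The condition $tHt^{-1}\subset H'$ on $t\in G$ is closed and defined over $\Om$. It holds for the generic point $Y$, hence for all $t$. It follows that $H$ is normal in $G$. Thus $H$ is trivial, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Step 3. Finiteness of the monodromy]
We first extend the action of $\cI$ to the field $\Om_0(Y)\subset C((x))$. Each $\sg^{-n}(Y)$ is a generic point of the $C$-variety $G$, and its entries generate $\Om_0(Y)$ over $\Om_0$. So $g\in\cI$ has a unique extension fixing $\sg^{-n}(Y)$. For large $n$ this extension does not depend on $n$, because $g$ fixes $\sg^{-n-1}(A)$. By uniqueness, we obtain an action of $\cI$ on $\Om_0(Y)$ that is compatible with conjugation by $\sg$. Explicitly,
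\[
g(Y)=V_gY,\qquad V_g=g(P_n)P_n^{-1}\quad(n\text{ large}).
\]
We claim that the orbit of $Y$ is finite.

Let $L_-$ be the compositum of the $\sg^i(L)$ for $i<0$, and $L_+$ their compositum for $i\geq0$. By \eqref{eq:c1} and \eqref{eq:goal}, we also have $V_g=g(A_n)^{-1}A_n$. So $V_g$ has entries in the Galois extension $N=L_-\cap L_+$ of $C(x)$.

The extension $N$ is finite. Indeed, it is unramified outside the finite set $\Lambda q^{\Z_{>0}}\cap\Lambda q^{\Z_{\leq0}}$, so its Galois group has finitely many topological generators. Lift them to $\operatorname{Gal}(L_+/C(x))$, which embeds in a product of copies of the finite group $\operatorname{Gal}(L/C(x))$. Finitely many elements of such a product take only finitely many tuples of values on the coordinates, so they generate a finite group.

Let $\cI'\subset\cI$ be the subgroup of finite index that acts trivially on $N$. Since $V_{gg'}=g(V_{g'})V_g$, the matrices $V_g$ with $g\in\cI'$ form a subgroup of $\GL_\nu(N)$. Put $d=[L:C(x)]$. The element $g^d$ is trivial on every $\sg^i(L)$, so $V_g^d=V_{g^d}=1$ for $g\in\cI'$. By Burnside's theorem, a linear group of finite exponent in characteristic zero is finite. This proves the claim.
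\end{proof}

\begin{proof}[Step 4. Descent to rational coefficients]
Let $h$ be the cardinality of the orbit of $Y$. Let $W\subset\Om_0(Y)$ be the $\Om_0$-span of the monomials of degree at most $h$ in the entries of $Y$. It is finite dimensional and stable under $\cI$ and $\sg^{\pm1}$. Taking elementary symmetric functions over the orbit, we see that each entry of $Y$ is a root of a monic polynomial with coefficients in $W^\cI$. We will show that $W^\cI\subset C(x)$.

The space $W^\cI$ is a $C(x)$-vector space stable under $\sg^{\pm1}$. Since $\Om_0^\cI=C(x)$, elements of $W^\cI$ that are independent over $C(x)$ are independent over $\Om_0$: apply $\cI$ to a shortest relation having one coefficient equal to $1$. Let $f={}^t(f_1,\dots,f_m)$ be a basis of $W^\cI$. Then $\sg(f)=Df$ with $D\in\GL_m(C(x))$.

Write $f=F(Y)$, where $F$ is a column of polynomials with coefficients in $\Om_0$. Let $F^{\sg^n}$ be obtained by applying $\sg^n$ to these coefficients. The equality $\sg^n(f)=D_nf$ reads $F^{\sg^n}(A_nY)=D_nF(Y)$. Since $Y$ is generic,
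\[
F^{\sg^n}(A_nt)=D_nF(t)\qquad\text{for all }t\in G(C).
\]
The $f_i$ are independent over $\Om_0$ and $G(C)$ is Zariski dense in $G$. So there are $t_1,\dots,t_m\in G(C)$ such that the matrix $U$ with columns $F(t_j)$ is invertible. Over a large enough coefficient ring, and for almost all $n$, we have
\[
F^{\sg^n}(A_nt_j)\equiv F(t_j)\pmod{\Phi_n(q)}.
\]
Thus $D_nU\equiv U$, and $D$ has zero curvature with $e=1$.

Theorem \ref{thm:rational} gives $U_0\in\GL_m(C(x))$ with $\sg(U_0)=DU_0$. The vector $U_0^{-1}f$ is fixed by $\sg$, so it lies in $C^m$. Hence $W^\cI\subset C(x)$, and the entries of $Y$ are algebraic over $C(x)$.
\end{proof}

But $Y$ is a generic point of a group of positive dimension. This contradiction completes the proof of Theorem \ref{thm:main}.

\begin{exa}
Let $q$ be transcendental and $A=\sqrt{(1-x)/(1+x)}$, with $A(0)=1$. At a primitive root of unity of even order $n$, the orbits of the branch points $1$ and $-1$ merge and $A_n=1$. For odd $n$ we have $A_n^2=(1-x^n)/(1+x^n)$, so there is no non-zero algebraic solution. Thus a single partition in Proposition \ref{prop:relations} would not suffice for Step 1, although it does for Step 2.
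\end{exa}

\begin{rmk}
The congruences modulo $\Phi_n(q)$ are needed only to apply Theorem \ref{thm:rational}. The rest of the proof works with the weaker condition \eqref{eq:modm}. B\'ezivin's conjecture (\cite{Bez}, see also \cite{DV}) predicts that reduction modulo primes suffices for rational coefficients. We do not prove that conjecture. Our argument shows that if \eqref{eq:modm} suffices for all systems with rational coefficients, then it suffices for all systems with algebraic coefficients.
\end{rmk}

\part{Intrinsic Galois groups}\label{part:galois}

\section{Arithmetic description of the intrinsic Galois group}

Let $A\in\GL_\nu(\Om)$ be arbitrary, and let $\cM=(\Om^\nu,\Sigma)$ be the $q$-difference module with $\Sigma=A^{-1}\sg$. A \emph{construction} of $\cM$ is a finite direct sum of modules $\cM^{\otimes i}\otimes(\cM^*)^{\otimes j}$, with $i,j\geq0$. As in \cite[Chapter 6]{DVH}, the \emph{intrinsic Galois group} $Gal(\cM)$ is the algebraic subgroup of $\GL_\nu$ over $\Om$ that stabilizes all submodules of all constructions. It then acts on their subquotients and stabilizes the submodules of these.

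\begin{defn}
An algebraic subgroup $H\subset\GL_\nu$ over $\Om$ \emph{contains almost all curvatures} if there are $e$, a coefficient ring $R\ni q^{\pm1/e}$ and generators $f_1,\dots,f_s$ of the ideal of $H$ such that $A^{\pm1}$ and the $f_i$ have coefficients in $R((x^{1/e}))$, and
\[
f_i(A_n)\equiv0\pmod{\Phi_n(q^{1/e})}
\]
for all $i$ and almost all $n$.
\end{defn}

For large $R$, the $f_i$ define a subgroup scheme over $R((x^{1/e}))$. Moreover $A_{mj}\equiv(A_m)^j$ modulo $\Phi_m(q^{1/e})$. So, as in Lemma \ref{lem:stable}, one may replace $e$ by a multiple. The condition is therefore independent of the choice of generators.

\begin{thm}\label{thm:katz}
The group $Gal(\cM)$ is the smallest algebraic subgroup of $\GL_\nu$ over $\Om$ that contains almost all curvatures.
\end{thm}

\begin{proof}
By noetherianity, $Gal(\cM)$ is the stabilizer of finitely many submodules. Group schemes in characteristic zero are reduced, so the corresponding equations generate its ideal. These submodules are stable under $\Sigma^n$, which acts as $A_n^{-1}$ modulo $\Phi_n(q^{1/e})$. So $Gal(\cM)$ contains almost all curvatures.

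Conversely, let $H$ contain almost all curvatures. By Chevalley's theorem, $H$ is the stabilizer of a line $\Om w$ in a construction. Put $w_i=\Sigma^iw$. The submodule $\mathcal W$ generated by $w$ has a basis $w_0,\dots,w_{m-1}$, with
\begin{equation}\label{eq:cyclic}
w_m=a_0w_0+\dots+a_{m-1}w_{m-1},\qquad a_0\neq0.
\end{equation}
Choose $e$ and $R$ such that these data are defined over $\cO=R((x^{1/e}))$. We may assume that the non-zero $a_i$ and some maximal minor of $(w_0,\dots,w_{m-1})$ are units of $\cO$. Let $d$ be the greatest common divisor of $m$ and the indices $i$ with $a_i\neq0$.

Over $\cO_n=\cO/(\Phi_n(q^{1/e}))$ the operator $\Sigma^n$ is linear. For almost all $n$ it satisfies $\Sigma^nw=\la w$ with $\la\in\cO_n^*$. Since it commutes with $\Sigma$, we get $\Sigma^nw_i=\sg^i(\la)w_i$. Applying it to \eqref{eq:cyclic} gives $\sg^m(\la)=\sg^i(\la)$ whenever $a_i\neq0$. Hence $\sg^d(\la)=\la$.

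We claim that $d=1$. By \eqref{eq:cyclic}, $w_n$ is a combination of the basis vectors $w_i$ with $i\equiv n$ modulo $d$. So the equality $w_n=\la w_0$ forces $d\mid n$, provided that $\cO_n\neq0$. Enlarge $R$ to contain the group $\mu_d$ of $d$-th roots of unity. Apply Lemma \ref{lem:kummer} to a character of $\langle q^{1/e}\rangle\times\mu_d$ that is trivial on $q^{1/e}$ and faithful on $\mu_d$. We obtain a dense set of maximal ideals modulo which the order $n$ of $q^{1/e}$ is prime to $d$. These orders are unbounded, and $\cO_n\neq0$ for each of them. This proves the claim.

Thus $\Sigma^n$ acts on $\mathcal W$ as a scalar over $\cO_n$, for almost all $n$. So $\operatorname{End}(\mathcal W)$ has zero curvature. By Theorem \ref{thm:main}, it has a basis of vectors fixed by $\Sigma$. For such a vector $\varphi$, the line spanned by $(\varphi,1)$ is a submodule of $\operatorname{End}(\mathcal W)\oplus\Om$, so $Gal(\cM)$ fixes $\varphi$. Hence $Gal(\cM)$ acts on $\mathcal W$ by scalars. It stabilizes $\Om w$, and so it is contained in $H$.
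\end{proof}

\part{Comparison with the differential theory}\label{part:diff}

\section{Algebraic $q$-deformations}

Let $k$ be an algebraically closed field of characteristic zero, $q$ an indeterminate, and $C$ an algebraic closure of $k(q)$. Consider a vector bundle with connection on a smooth curve over $k$. Choose an ordinary point, a rational function $x$ that is a local parameter there, and a local basis. The horizontal sections are then the solutions of a system
\begin{equation}\label{eq:ode}
x\frac{dY}{dx}=B(x)Y,\qquad B\in xM_\nu(k[[x]]),
\end{equation}
where the entries of $B$ are algebraic over $k(x)$. Let $Y_1\in1+xM_\nu(k[[x]])$ be its normalized solution, and let $\cO_1$ be the local ring of $k[q]$ at $q=1$.

\begin{defn}
An \emph{algebraic $q$-deformation} of \eqref{eq:ode} is a matrix $A\in1+xM_\nu(\cO_1[[x]])$, with entries algebraic over $k(q,x)$, such that
\[
A\equiv1+(q-1)B\pmod{(q-1)^2}.
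\]
\end{defn}

\begin{thm}\label{thm:confl}
The entries of $Y_1$ are algebraic over $k(x)$ if and only if \eqref{eq:ode} has an algebraic $q$-deformation with zero curvature.
\end{thm}

\begin{proof}
If $Y_1$ is algebraic, then $A=Y_1(qx)Y_1(x)^{-1}$ is an algebraic $q$-deformation. It has zero curvature by Lemma \ref{lem:stable}.

Conversely, let $A=\sum_jA^{(j)}x^j$ be such a deformation. The system $\sg(Y)=AY$ has a unique power series solution $Y_q=\sum_nY^{(n)}x^n$ with $Y^{(0)}=1$. It is given by
\[
\frac{q^n-1}{q-1}\,Y^{(n)}=\sum_{j=1}^n\frac{A^{(j)}}{q-1}\,Y^{(n-j)}.
\]
This recurrence shows that $Y_q$ has coefficients in $\cO_1$ and specializes to $Y_1$ at $q=1$.

By Theorem \ref{thm:main}, the system has an algebraic solution matrix, and $Y_q$ differs from it by a right factor in $\GL_\nu(C)$. So each entry of $Y_q$ is a root of a non-zero polynomial in $k[q,x][T]$, which we may take not divisible by $q-1$. Setting $q=1$ gives a non-trivial algebraic equation for the corresponding entry of $Y_1$.
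\end{proof}

\begin{rmk}
Suppose that the deformation in Theorem \ref{thm:confl} has rational entries. Then the entries of $Y_q$ generate a finite $\sg$-stable extension of $C(x)$ inside $C((x))$. Its branch locus is finite and stable under multiplication by $q$, so it lies in $\{0,\infty\}$. The extension is therefore $C(x^{1/e})$ for some $e$, and $e=1$ because it lies in $C((x))$. Hence $Y_1$ is rational. So algebraic coefficients are needed for every differential equation \eqref{eq:ode} whose solutions are algebraic but not rational in $x$.
\end{rmk}

\end{document}
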